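\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\N}{\mathbb N}
\newcommand{\ea}{\mathrm{EA}}
\newcommand{\pa}{\mathrm{PA}}
\newcommand{\IS}[1]{\mathrm I\Sigma_{#1}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Ig}{\mathcal I}
\newcommand{\rst}{{\upharpoonright}}

\begin{document}

\title{Taylor's theorem for arithmetic theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A convergent Turing-Taylor expansion writes a theory as a union of Turing progressions, one for each level of the arithmetical hierarchy. We show that such expansions are forced by a structural condition that does not mention reflection. Call an operator on sound $\Pi_1$ theories with an oracle \emph{natural} if it respects elementary interpretations with parameters.

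We prove that a natural operator which is $\Pi_{n+2}$ axiomatized and contains $\IS n$, or which contains Peano Arithmetic, is on a cone deductively equivalent to a finite disjunction of convergent expansions. The disjuncts form a unique antichain in Ignatiev's model of height $\omega_1^{CK}$, and the points of the model are exactly the irreducible operators. For an arbitrary natural operator the same holds up to a conservative remainder.
\end{abstract}

\section{Introduction}

A sound theory $U$ can be strengthened by asserting that it is consistent with all true $\Pi_i$ sentences, and this step can be repeated along the ordinals. The resulting progressions $U_i^\alpha$ go back to Turing \cite{Tur} for $i=0$. Schmerl \cite{Sch} and Beklemishev \cite{Bek03,Bek04} made them into a tool for ordinal analysis. Joosten \cite{Joo}, following an analogy of Beklemishev, treated them as monomials and considered the sums
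\[
U^{\vec\alpha}\ :=\ U_0^{\alpha_0}+U_1^{\alpha_1}+U_2^{\alpha_2}+\cdots .
\]
The \emph{Turing-Taylor expansion} of a theory is the largest such sum that it contains. The expansion \emph{converges} if this sum is the whole theory. Joosten showed that, below $\pa$, the coefficient sequences of convergent expansions are the points of Ignatiev's model \cite{Ign}. Beklemishev \cite{Bek18} identified them with the theories generated by reflection, union and restriction to $\Pi_i$ consequences. Reflection calculi have since been developed for much stronger theories \cite{BP,PL}.

These results start from a given list of operations. They do not explain why a theory that is presented in some other way should have a convergent expansion. What is missing is a counterpart of the theorem that holomorphic functions are analytic.

Self-reference produces many pathological theories, so some notion of naturalness is needed. Montalb\'an and Walsh \cite{MW} proposed to follow Martin's conjecture (see \cite{SS}): study \emph{operators} on theories, and their behaviour on a \emph{cone} of sufficiently strong inputs. They proved that suitably bounded recursive monotone operators agree cofinally with iterates of consistency. Walsh \cite{Wal20} obtained the first step of a classification on a cone. He then showed \cite{Wal23a} that the second step fails, even for operators with $\Pi_1$ values.

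We shall move closer to the recursion-theoretic setting in two ways. Our base theories are $\Pi_1$ axiomatized, as in \cite{Joo}, but they carry an oracle. Our operators respect interpretations rather than just implications, and we call such operators \emph{natural}. No computability, definability or upper bound on strength is assumed. A natural operator has \emph{order} $n<\omega$ if on a cone its values are $\Pi_{n+2}$ axiomatized and contain $\IS n$. It has order $\omega$ if on a cone they contain $\pa$. The \emph{disjunction} of finitely many theories is the set of their common theorems.

\begin{theorem}\label{main}
Let $F$ be a natural operator of order $n\le\omega$. There is a unique finite non-empty antichain $Z$ in Ignatiev's model of height $\omega_1^{CK}$ such that, for all $U$ in a cone,
\[
F(U)\ \equiv\ \bigvee_{\vec\alpha\in Z}\big(U_0^{\alpha_0}+U_1^{\alpha_1}+U_2^{\alpha_2}+\cdots\big).
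\]
\end{theorem}

The equivalence is deductive: both sides have the same theorems of every complexity. Each finite non-empty antichain defines a natural operator, so disjunctions cannot be avoided. The expansion of $F$ converges exactly when $F$ is irreducible (Corollary \ref{converge}). For natural operators that have no order, the theorem holds up to a conservative remainder (Corollary \ref{remainder}). In particular it applies to the arithmetical consequences of every $\Pi^1_1$-sound extension of $\mathrm{RCA}_0$, whether or not an ordinal analysis is known.

The proof rests on a game in which one player counts down ordinals on several time scales at once. The game is modelled on the closed games of Louveau and Saint Raymond \cite{LSR}, in the true-stage form given by Day, Greenberg, Harrison-Trainor and Turetsky \cite{DGHT}. The new point is that a winning strategy for one player gives a \emph{proof} from iterated reflection, while a winning strategy for the other gives an \emph{interpretation}. Our cones are akin to the use of true $\Sigma^1_1$ sentences in \cite{Wal23b}. Sections \ref{sec:large} and \ref{sec:schmerl} relativize known results, and we include proofs of the forms that we need.

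\section{Arithmetical preliminaries}

\subsection{Theories with an oracle}

Our language is that of $\ea^+$, with symbols for exponentiation and super-exponentiation, extended by unary function symbols $f$ and $\bar f$. The theory $T$ consists of $\ea^+$ and the axiom that $\bar f(x)$ codes the string $\la f(0),\dots,f(x-1)\ra$. The code of a string bounds its length, its entries and the codes of its initial segments. The classes $\Delta_0,\Sigma_n,\Pi_n$ refer to the extended language. A formula without $f$ and $\bar f$ is \emph{plain}.

A $\Delta_0$ formula $\phi(x)$ inspects $f$ only below some term $t(x)$. So it is equivalent to a plain $\Delta_0$ formula in $x$ and $\bar f(t(x))$, and $T$ proves induction for it. Since $\ea$ is finitely axiomatizable \cite[Section V.5]{HP}, we take $T$ to be a single $\Pi_1$ sentence.

A function is \emph{elementary} if it has a $\Delta_0$ graph and is, provably in $T$, total and bounded by a term. A \emph{process} applies an elementary step function repeatedly to a state, where each state records all earlier ones. The theory $T$ need not prove that a process can be run for any given number of steps. It does prove that the states form an unbounded $\Delta_0$ set, along which $\Delta_0$ induction holds. Moreover, the first state above $x$ is an elementary function of $x$ and the initial state. Functions that we describe only on their intended inputs get default values elsewhere.

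Fix a plain $\Delta_0$ relation $W(y,s)$, preserved under extending $s$, such that $\exists m\,W(y,\bar f(m))$ is a universal $\Sigma_1$ formula. The \emph{jump} is given by $f'(y)=\la f(y),m+1\ra$ for the least such $m$. If there is none, then $f'(y)=\la f(y),0\ra$, and we call this a \emph{negative answer}. Put $f_0=f$, $f_{i+1}=f_i'$ and $\IS0=T$. The usual arguments \cite[Section I.2]{HP} give the following.
\begin{itemize}
\item Over $T$, the theory $\IS i$ is axiomatized by the $\Pi_{i+2}$ sentence that all initial segments of $f_0,\dots,f_i$ are coded. It proves $T$ with $f_i$ in place of $f$.
\item In $\IS i$, the $\Sigma_{i+1}$ formulas are those that are $\Sigma_1$ in $f_i$. Thus $\IS{i+1}$ is $\Sigma_1$ induction relative to $f_i$.
\item Call a relation \emph{$i$-decidable} if it is $\Delta_0$ in $f_i$, and a function \emph{$i$-elementary} if it is elementary in $f_i$. In $\IS i$, the $\Sigma_i$ relations are $i$-decidable and have $i$-elementary least witnesses.
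\end{itemize}
Let $E(u)$ be the super-exponential of $u+2$, and put $J_i(x)=E(\bar f_i(x))$. Then $J_i$ is monotone and $J_i(x)>x$. Every $i$-elementary function is bounded by a fixed iterate of $J_i$, applied to its largest argument.

Let $\Tr_0(b)$ say that $b$ is an initial segment of $f$. For $i\ge1$ let $\Tr_i(b)$ be a universal $\Pi_i$ formula. With $\Box$ for provability in $T$, we put
\[
[i]\phi\ :=\ \exists b\,\big(\Tr_i(b)\wedge\Box(\Tr_i(\dot b)\to\phi)\big),\qquad \la i\ra\phi\ :=\ \neg[i]\neg\phi .
\]
As usual \cite{Bek05}, the $\Sigma_{i+1}$ predicate $[i]$ satisfies L\"ob's conditions in $T$, is provably $\Sigma_{i+1}$-complete, and implies $[i+1]$. We mostly omit the dots on variables under boxes.

\begin{definition}
An \emph{oracle theory} is a pair $U=(\pi,r)$, where $r:\N\to\N$ and $\pi$ is a $\Pi_1$ sentence true in $(\N,r)$. Its axioms are $T$, $\pi$, and $\Tr_0(b)$ for all initial segments $b$ of $r$.
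\end{definition}

The restriction to $\Pi_1$ axioms does not limit strength, since $r$ can code Skolem functions. The theory $U$ proves all $\Delta_0$ sentences true in $(\N,r)$. If $U\vdash\phi$, then $U\vdash[0](\pi\to\phi)$.

\begin{lemma}\label{lob}
\begin{enumerate}
\item If $U\vdash[0](\pi\to\phi)\to\phi$, then $U\vdash\phi$.
\item If $\chi\in\Sigma_{i+1}$ and $U+\phi+\chi\vdash\la i\ra(\pi\wedge\phi)$, then $U+\phi+\chi$ is inconsistent.
\end{enumerate}
\end{lemma}

\begin{proof}
By provable $\Sigma_{i+1}$-completeness we can move $\chi$, and the one axiom $\Tr_0(b)$ that the given proof needs, inside the modality. Now apply L\"ob's theorem in $T$.
\end{proof}

When we argue \emph{by L\"ob's rule}, we reason in $U$ and assume that the claim is available inside the box $[0](\pi\to\cdot)$. This is Schmerl's reflexive induction.

\subsection{Natural operators and cones}

For an elementary function $e(p,y)$, let $\phi^{e(p)}$ result from $\phi$ by reading $f$ as $y\mapsto e(p,y)$ and $\bar f$ accordingly. This translation preserves $T$ and, up to equivalence in $T$, the classes $\Delta_0,\Sigma_n,\Pi_n$.

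\begin{definition}
An \emph{operator} $F$ assigns to each $\Pi_1$ sentence $\pi$ a set $F(\pi)$ of sentences that are true in every $(\N,r)\models\pi$. For $U=(\pi,r)$ we put $F(U)=U+F(\pi)$. The operator is \emph{natural} if, for all oracle theories $U$, all $\Pi_1$ sentences $\sigma$ and all elementary $e$,
\[
U\vdash\forall p\,\sigma^{e(p)}\quad\Longrightarrow\quad F(U)\vdash\forall p\,\psi^{e(p)}\ \text{ for all }\psi\in F(\sigma).
\]
\end{definition}

\begin{example}
The induction and collection schemes give natural operators. So does every $\Pi^1_1$-sound extension $\mathcal W$ of $\mathrm{RCA}_0$, by $F(\pi)=\{\psi\mid\mathcal W\vdash\forall f(\pi\to\psi)\}$, since $\mathcal W$ proves that each $e(p,\cdot)$ exists. Unions and finite disjunctions of natural operators are natural.
\end{example}

For natural $F$, let $F_n(\pi)$ be the set of $\Pi_{n+2}$ consequences of $T+\pi+F(\pi)$. By the deduction theorem, $F_n(U)$ is axiomatized by the $\Pi_{n+2}$ theorems of $F(U)$. As translations preserve $\Pi_{n+2}$, the operator $F_n$ is again natural.

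\begin{definition}
The \emph{cone} above $(\theta,z)$ consists of the oracle theories $U=(\pi,r)$ for which some parameter-free elementary $e$ defines $z$ in $(\N,r)$ and satisfies $U\vdash\theta^e$.
\end{definition}

\begin{lemma}\label{cone}
Given functions $z_0,z_1,\dots$, there is a cone in which every $U$ has elementary definitions of the $z_j$ and proves all sentences true in $(\N,z_0,z_1,\dots)$. Hence every countable intersection of cones contains a cone.
\end{lemma}

\begin{proof}
After adding Skolem functions to the list, it suffices to treat $\Pi_1$ sentences. Let $y$ code the list. Let $w$ be the characteristic function of the set of $b$ for which $\Tr_1(b)$ holds of $y$. Let $z$ code $y$ and $w$, and let $\theta$ say that $\Tr_1(b)$ holds of $y$ whenever $w(b)=1$. A theory in the cone above $(\theta,z)$ proves each true equation $w(b)=1$, and hence each true $\Pi_1$ sentence about $y$. For the last claim, apply this to the oracles of the bases of the given cones.
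\end{proof}

We shall use this lemma tacitly. On a cone, we may use any countably many functions and sets as if they were elementary, together with all true arithmetical facts about them.

\subsection{Turing progressions}

A \emph{presentation} is a plain $\Delta_0$ linear order $\prec$ whose first two elements we call $-1$ and $0$. Greek letters range over its field. If $\prec$ is well-founded, then the elements from $0$ onwards name ordinals. Every ordinal below $\Omega:=\omega_1^{CK}$ has such a name. By the fixed point lemma there are $\Pi_{i+1}$ formulas $\rho_i^\alpha=\rho_i^\alpha(\pi)$, given uniformly in $\pi$, with
\[
T\vdash\ \rho_i^\alpha\leftrightarrow\forall\beta\prec\alpha\ \la i\ra(\pi\wedge\rho_i^{\beta}).
\]
On a cone, $U$ proves $\rho_i^{-1}$, $\ \rho_i^0\leftrightarrow\la i\ra\pi$, and $\beta\preceq\alpha\wedge\rho_i^\alpha\to\rho_i^\beta$.

\begin{lemma}\label{basic}
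\begin{enumerate}
\item If $\prec$ is well-founded, then $\pi\mapsto\{\rho_i^\alpha(\pi)\}$ is a natural operator.
\item On a cone, any two names of the same ordinal give equivalent sentences $\rho_i^\alpha$.
\item If $\prec$ is ill-founded below $\alpha$, then $U\vdash\neg\rho_i^\alpha$ on a cone.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Soundness follows by transfinite induction. Suppose $U\vdash\forall p\,\sigma^{e(p)}$. We prove $\forall p\,\forall\alpha\,(\rho_i^\alpha(\pi)\to\rho_i^\alpha(\sigma)^{e(p)})$ by L\"ob's rule. If $\rho_i^\alpha(\pi)$ and $\beta\prec\alpha$, the hypothesis gives $\la i\ra(\phi^{e(p)})$ for $\phi=\sigma\wedge\rho_i^\beta(\sigma)$. This implies $(\la i\ra\phi)^{e(p)}$, because proofs in $T$ can be translated and true instances of $\Tr_i^{e(p)}$ are $[i]$-provable.

(2) Let $h$ be the isomorphism between the two initial segments, and write $\tilde\rho$ for the second presentation. True equations $h(\beta)=\beta'$ are $[0]$-provable. So L\"ob's rule gives $\forall\beta\preceq\alpha\,(\rho_i^\beta\leftrightarrow\tilde\rho_i^{h(\beta)})$.

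(3) Let $d$ be a descending sequence below $\alpha$ and let $\chi=\exists k\,\rho_i^{d(k)}$. Then $U\vdash\chi\to\la i\ra(\pi\wedge\chi)$, whence $U\vdash\neg\chi$.
\end{proof}

We fix a name for each recursive ordinal. For $\alpha\le\Omega$ we put $U_i^\alpha=U+\{\rho_i^\beta\mid\beta<\alpha\}$. On a cone, $\rho_i^\beta$ expresses the $i$-consistency of $U_i^\beta$, so these are the usual progressions. We define $U^{\vec\alpha}$ as in the introduction, padding finite tuples with zeros. For a finite set $Z$ of sequences we put $U^Z=\bigvee_{\vec\alpha\in Z}U^{\vec\alpha}$.

\section{Combinatorial preliminaries}

We shall translate the failure of $\rho_i^\alpha$ into the existence of a countdown. The tool is Kripke's notion of fulfilment \cite{Put}. Let $\chi(p)=\forall x\exists y\,\phi(p,x,y)$ with $\phi\in\Pi_i$, where $\Pi_0=\Delta_0$. A sequence $y_0,\dots,y_k$ \emph{fulfils} $\chi(p)$ if for all $j<k$ we have $J_i(y_j)\le y_{j+1}$ and $\forall x{\le}y_j\,\exists y{\le}y_{j+1}\,\phi(p,x,y)$.

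\begin{lemma}\label{herbrand}
For each such $\chi$ there is a plain elementary function $\kappa$ for which $\IS i$ proves: if $q$ is a refutation of $\chi(\dot p)$ in $T$, then no sequence $y_0,\dots,y_{\kappa(q)}$ fulfils $\chi(p)$.
\end{lemma}

\begin{proof}
Skolemize $T\wedge\chi$, including the bounded quantifiers. All function symbols, except the one for $\exists y$, can be interpreted by $i$-elementary functions. These are bounded by an iterate $J_i^c$ with $c\geq1$. Herbrand's theorem is provable in $\ea^+$ with a super-exponential bound \cite[Section V.5]{HP}. It turns $q$ into a propositionally contradictory set of closed instances of the Skolemized axioms and the equality axioms. Let $k$ bound the depth of the terms involved.

Suppose that $y_0,\dots,y_{ck}$ fulfils $\chi(p)$. By $i$-decidable induction we evaluate the terms, taking least witnesses for $\exists y$, so that terms of depth $j$ get values at most $y_{cj}$. This evaluation satisfies all the instances, which is impossible.
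\end{proof}

\subsection{Consistency and ranks}

For a $\Pi_1$ sentence $\sigma$, fix a plain $\Delta_0$ tree $S_\sigma$ with $T\vdash\sigma\leftrightarrow\forall m\ \bar f(m)\in S_\sigma$. A \emph{rank} is a pair $(\beta,k)$ with $k\in\N$, and ranks are ordered lexicographically. A \emph{scale} for $\sigma$ is a family of sets $S^\xi\subseteq S_\sigma$, indexed by ranks, such that for $\eta<\xi$ each $s\in S^\xi$ has arbitrarily long extensions in $S^\eta$. If $\prec$ is well-founded, the \emph{canonical scale} is defined recursively by letting $S^\xi$ consist of all $s\in S_\sigma$ with this property.

\begin{lemma}\label{rank}
Let $\prec$ be well-founded, let $S$ be the canonical scale for $\pi$, and let $(\beta,k)$ be a rank. On a cone, $U=(\pi,r)$ proves $\rho_0^\beta\to\forall m\ \bar f(m)\in S^{(\beta,k)}$.
\end{lemma}

\begin{proof}
Write $V(\beta,k)$ for the conclusion. The set $S^{(\beta,k+1)}$ consists of the strings with arbitrarily long extensions in $S^{(\beta,k)}$. So $U\vdash\forall\beta\,\forall k\,(V(\beta,k)\to V(\beta,k+1))$. It remains to prove $\forall\alpha\,(\rho_0^\alpha\to V(\alpha,0))$, which we do by L\"ob's rule.

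Assume $\rho_0^\alpha$, and take $\beta\prec\alpha$ and any $k,m$. Inside the box, $\pi\wedge\rho_0^\beta$ gives $V(\beta,0)$. After $k$ further steps it gives the $\Delta_0$ sentence $\bar f(m)\in S^{(\beta,k)}$. This sentence is true, since $\la0\ra(\pi\wedge\rho_0^\beta)$. Finally, $S^{(\alpha,0)}$ is the intersection of $S_\pi$ with all these sets $S^{(\beta,k)}$.
\end{proof}

A \emph{witness against} $\rho_0^\alpha$ is a triple $(\beta,b,q)$ such that $\beta\prec\alpha$, $\Tr_0(b)$ holds, and $q$ refutes $\pi\wedge\rho_0^{\dot\beta}\wedge\Tr_0(\dot b)$ in $T$. Such a witness exists if and only if $\rho_0^\alpha$ fails.

\begin{lemma}\label{countdown}
There is a process, the \emph{countdown}, for which $T+\pi$ proves the following. When started at a witness $(\beta,b,q)$, it attaches a rank to each of its states. The first rank has the form $(\beta,k)$, and the ranks decrease strictly at every step.
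\end{lemma}

\begin{proof}
Let $w=(\beta,b,q)$. The refuted sentence is $\Pi_1$, and its conjuncts $\pi$ and $\Tr_0(b)$ are true. So Lemma \ref{herbrand} gives a number $k$, elementary in $w$, with this property: if $J_0^k(w)$ exists, then it bounds a witness against $\rho_0^\beta$. The process computes $w,J_0(w),\dots,J_0^k(w)$ and attaches the ranks $(\beta,k),\dots,(\beta,0)$. It then finds the new witness, whose first component is $\prec\beta$, and repeats.
\end{proof}

\subsection{Reflection and large sets}\label{sec:large}

The following is Leivant's theorem \cite{Lei} in our setting.

\begin{lemma}\label{leivant}
For $i\ge1$ we have $U\vdash\IS i\leftrightarrow\la i+1\ra\pi$.
\end{lemma}

\begin{proof}
A true sentence $\pi\wedge\Tr_{i+1}(b)$ has the form $\forall x\exists y\,\phi$ with $\phi\in\Pi_{i-1}$. By $\Sigma_1$ induction relative to $f_{i-1}$, it is fulfilled by sequences of every length. So it is consistent, by Lemma \ref{herbrand}. Conversely, a counterexample $\phi(0)\wedge\forall x(\phi(x)\to\phi(x+1))\wedge\neg\phi(\dot b)$ to $\Sigma_i$ induction is a true $\Pi_{i+1}$ sentence that $T$ refutes.
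\end{proof}

We use a variant of the large sets of Ketonen and Solovay \cite{KS}. Fix a level $i$, and put $o_0=-1$ and $o_i=0$ for $i\ge1$. A finite set is \emph{$(\beta,k)$-large} if it has $\beta$-large subsets $X_1<\dots<X_k$. For $\alpha\succeq o_i$, a finite set $X$ is \emph{$\alpha$-large} if it is non-empty and $X\setminus\{\min X\}$ is $(\beta,\min X)$-large for every $\beta$ with $o_i\preceq\beta\prec\alpha$ whose code is at most $\min X$. This is a plain elementary recursion on the size of $X$. If $o_i\preceq\beta\preceq\alpha$, then $\alpha$-large sets are $\beta$-large.

A set is \emph{$i$-sparse} if $J_i(x)\le y$ whenever $x<y$ belong to it. An \emph{$i$-ladder} is the range of $\nu(p,\cdot)$, where $\nu$ is $i$-elementary and provably $\nu(p,x)>x$. The next proposition is a form of the link between iterated reflection and the fast-growing hierarchy \cite{Bek03}. It does not need $\prec$ to be well-founded.

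\begin{proposition}\label{large}
On a cone, $U$ proves the following for all $\alpha\succeq o_i$, the first item separately for each $\nu$.
\begin{enumerate}
\item If $\rho_{i+1}^\alpha$, then $\IS i$ holds and every $i$-ladder has $\alpha$-large subsets above every bound.
\item If $\IS i$ holds and there are $i$-sparse $\alpha$-large sets above every bound, then $\rho_{i+1}^\alpha$.
\item If $\IS i$ holds and $\rho_{i+1}^\alpha$ fails, then there are $a$, $k\ge1$ and $\beta$ with $o_i\preceq\beta\prec\alpha$ such that no $i$-sparse set with minimum at least $a$ is $(\beta,k)$-large.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We use L\"ob's rule. Assume $\rho_{i+1}^\alpha$. Then $\IS i$ holds by Lemma \ref{leivant}. Let $y$ be an element of the ladder above the given bound. Let $\beta$ be $\prec$-largest among the elements with code at most $y$ and $o_i\preceq\beta\prec\alpha$. If there is no such element, then $\{y\}$ is $\alpha$-large. Otherwise, apply the hypothesis $y$ times inside the box. This shows that $\pi\wedge\rho_{i+1}^\beta$ proves the $\Sigma_{i+1}$ sentence that the ladder has a $(\beta,y)$-large subset $X$ above $y$. The sentence is true, since $\la i+1\ra(\pi\wedge\rho_{i+1}^\beta)$. Then $\{y\}\cup X$ is $\alpha$-large.

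(2) We use L\"ob's rule again. Write $O(\alpha)$ for the assumption on sparse sets, and let $\beta\prec\alpha$. If $\beta\prec o_i$, then $\la i+1\ra(\pi\wedge\rho_{i+1}^\beta)$ follows from Lemma \ref{leivant}. Otherwise, by the hypothesis, it suffices to show that
\[
\pi\wedge\IS i\wedge O(\dot\beta)\wedge\Tr_{i+1}(\dot b)
\]
is consistent whenever $\Tr_{i+1}(b)$ holds. Write this sentence as $\forall x\exists y\,\phi$ with $\phi\in\Pi_i$. There is a fixed $c$ with the following property. If $X$ is an $i$-sparse $\beta$-large set above $x$, $b$ and the code of $\beta$, then $x$ has a witness $y\le J_i^c(\max X)$.

By $O(\alpha)$ there are $i$-sparse sets, above any bound, that contain any prescribed number of successive $\beta$-large subsets. The maxima of every $(c+1)$-st of these subsets form a fulfilling sequence. Now apply Lemma \ref{herbrand}.

(3) By (2) we have $\neg O(\alpha)$, and also $\alpha\succ o_i$, since singletons are $o_i$-large. Take $k\geq1$ above the bound at which $O(\alpha)$ fails and above the code of $o_i$. Choose $\beta$ for $y=k$ as in (1), and put $a=J_i(k)$. If $X$ were $i$-sparse and $(\beta,k)$-large with $\min X\ge a$, then $\{k\}\cup X$ would be $i$-sparse and $\alpha$-large.
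\end{proof}

\section{Turing-Taylor expansions of natural operators}

\subsection{A game with several clocks}

Fix $n<\omega$, a $\Pi_1$ sentence $\sigma$ and a $\Pi_{n+2}$ sentence $\psi$. The Skolem form of $\neg\psi$ is $\exists h\forall x\,R(x)$, with $R$ quantifier-free and $h$ coding all the Skolem functions. Let $C(s,t)$ say that there is no $x\le|s|$ for which $R(x)$ can be evaluated, and is false, when $s$ and $t$ are read as initial segments of $f$ and $h$. This relation is plain $\Delta_0$ and has two properties.
\begin{itemize}
\item[(C1)] If $C(s,t)$ holds for arbitrarily long initial segments $s$ of $g$ and $t$ of $h$, then $\psi$ is false of $g$.
\item[(C2)] In $\IS n+\neg\psi$ there is an $n$-elementary $h$, with a parameter, such that $C(\bar f(m),\bar h(l))$ holds for all $m$ and $l$.
\end{itemize}
For (C2), the parameter witnesses the outermost quantifier of $\neg\psi$. All other Skolem functions witness $\Sigma_n$ formulas.

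Fix also a presentation, a scale $S$ for $\sigma$, and elements $\alpha_0\succ-1$ and $\alpha_{i+1}\succ o_i$ for $i\le n$. The game is played in rounds. In each round, Player I names a \emph{time} $x$ and sets of times $A_0(x)\supseteq\dots\supseteq A_n(x)$, called \emph{stacks}. Then Player II replies.

\medskip\noindent\textbf{The opening.} Player I chooses a rank $\xi=(\beta_0,k_0)$ with $\beta_0\prec\alpha_0$. For each $i\le n$ he chooses $k_{i+1}\ge1$ and $\beta_{i+1}$ with $o_i\preceq\beta_{i+1}\prec\alpha_{i+1}$. A set is \emph{$i$-full} if it is $(\beta_{i+1},k_{i+1})$-large at level $i$. He also names the first time $a$. We put $A_i(a)=\{a\}$, and $a$ has \emph{budget} $0$ at every level.

\medskip\noindent\textbf{Later moves of I.} He names a time $x$ greater than the code of the play so far. The stack $A_0(x)$ consists of all times up to and including $x$. Suppose that $i<n$, that $x$ has entered $A_i(x)$, and that $y$ is its predecessor in that stack. Then I does one of three things at level $i+1$.
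\begin{itemize}
\item He \emph{passes}: $A_j(x)=A_j(y)$ for all $j>i$.
\item He \emph{pushes}: $A_{i+1}(x)=A_{i+1}(y)\cup\{x\}$. He gives $x$ any number as its budget at this level.
\item He \emph{replaces} some $z\in A_{i+1}(y)$: $A_{i+1}(x)=\{v\in A_{i+1}(y)\mid v<z\}\cup\{x\}$. He gives $x$ a budget at this level that is smaller than that of $z$.
\end{itemize}
No stack $A_i(x)$ may be $i$-full after its largest element is removed.

\medskip\noindent\textbf{Moves of II.} At time $x$ she plays a string $s_x\in S^\xi$ of length at least $x$ that extends all earlier $s_y$. If $x\in A_n(x)$, she also plays a string $t_x$ of length at least $x$ that extends $t_y$ for all earlier $y\in A_n(x)$. She must ensure $C(s_x,t_y)$ for all $y\in A_n(x)$.

\medskip
A player without a legal move loses, and II wins infinite plays. The game is open for I, so it is determined \cite{GS}. All that we shall use about a winning strategy is that it supplies a legal move as long as the opponent has played legally.

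The time $a$ belongs to every stack. Induction on $x$ gives \emph{coherence}:
\[
y\in A_i(x)\quad\Longrightarrow\quad A_i(y)=A_i(x)\cap[0,y].
\]
Thus, if we walk up through the elements of a stack of level $i$, then at each step the stack of level $i+1$ changes by one pass, push or replacement. An element that leaves it during such a walk does not return.

\subsection{A strategy for Player I yields a proof}

\begin{proposition}\label{playerI}
Let $\prec$ be well-founded and $S$ canonical. Suppose that I has a winning strategy whose opening uses $\beta_0,\dots,\beta_{n+1}$. Then, for all $U=(\sigma,r)$ in a cone,
\[
U+\rho_0^{\beta_0}+\dots+\rho_{n+1}^{\beta_{n+1}}\vdash\psi .
\]
\end{proposition}

\begin{proof}
We reason in the theory on the left and assume $\neg\psi$. By Lemma \ref{rank}, all initial segments of $f$ lie in $S^\xi$. By Proposition \ref{large}(1), $\IS n$ holds. As the numbers $k_{i+1}$ are standard, the same proposition shows that every $i$-ladder has an $i$-full subset. Let $h$ be given by (C2). We shall defeat the strategy.

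A \emph{station} is a legal finite play that follows the strategy, ends with a move of I, and has only initial segments of $f$ among its strings $s_y$. For a station $P$ we write $x(P)$ for its last time and $A_i(P)$ for $A_i(x(P))$. We write $P\rst y$ for the station with last time $y$ that $P$ extends.

A string $t$ is \emph{safe} if $\forall m\,C(\bar f(m),t)$. A station $P$ is \emph{safe} if every $t_y$ played in it with $y\in A_1(P)$ is safe. If $n=0$, read $A_0$ for $A_1$ here. A \emph{good answer} at $P$ is a safe string that is legal for $t_{x(P)}$ as regards length and extension. If $x(P)\notin A_n(P)$, the only good answer is to play no string.

Let $K_0$ be the class of all stations. For $i<n$, let $K_{i+1}$ consist of the safe $P\in K_i$ with $x(P)\in A_{i+1}(P)$ such that every $y\in A_{i+1}(P)$ is \emph{stable}, meaning that
\[
y\in A_{i+1}(Q)\quad\text{for all $Q\in K_i$ that extend $P\rst y$.}
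\]
These classes adapt the correct sequences of \cite{DGHT}. Each $K_i$ is $i$-decidable and contains the opening. The definition and coherence give two facts.
\begin{itemize}
\item[(K1)] If $P,Q\in K_i$ and $Q$ extends $P$, then $x(P)\in A_i(Q)$.
\item[(K2)] If $Q\in K_i$ and $y\in A_i(Q)$, then $Q\rst y\in K_i$.
\end{itemize}

\noindent\emph{Claim.} For each $i\le n$ there is an $i$-elementary function $N_i$ with the following property. If $P\in K_i$ is safe and $t$ is a good answer at $P$, then $Q=N_i(P,t)$ lies in $K_i$, properly extends $P$ with answer $t$, and satisfies $A_i(Q)=A_i(P)\cup\{x(Q)\}$.

\medskip
We prove the claim by external induction. For $i=0$, let II play $\bar f(x(P))$ and $t$, which is legal by safety. Then let the strategy respond.

For the step, let $P\in K_{i+1}$ and let $t$ be a good answer. Put $Q_0=N_i(P,t)$. As long as I passes at level $i+1$ in the last round of $Q_j$, let $Q_{j+1}$ be the value of $N_i$ at $Q_j$ with no string played. For such $Q_j$ we have $A_{i+1}(Q_j)=A_{i+1}(P)$ and $x(Q_j)\notin A_n(Q_j)$. Moreover $Q_j$ is safe: for $i\ge1$ because $Q_j\in K_i$, and for $i=0$ because $A_1(Q_j)=A_1(P)$. So the induction hypothesis keeps applying.

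Suppose that I passes forever. Each time $x(Q_{j+1})$ exceeds the code of $Q_j$, so the first such time above a given number is an $i$-elementary function of that number. The times therefore contain an $i$-ladder, and hence an $i$-full set. This set lies in some $A_i(Q_j)$. Then the last move of I in $Q_{j+1}$ is illegal, a contradiction.

So I pushes or replaces at level $i+1$ in the last round of some $Q_j\in K_i$. Since $x(P)$ is stable, he pushes. Thus there is a \emph{candidate}, by which we mean a station $Q\in K_i$ that properly extends $P$ with answer $t$ and satisfies
\[
A_{i+1}(Q)=A_{i+1}(P)\cup\{x(Q)\}.
\]
Let $N_{i+1}(P,t)$ be the least candidate $Q$ among those for which $x(Q)$ has the smallest budget at level $i+1$. Candidacy is $i$-decidable. One search that is $\Sigma_1$ in $f_i$ finds a candidate, and a bounded family of such searches then minimizes the budget. So $N_{i+1}$ is $(i+1)$-elementary.

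We check that $Q\in K_{i+1}$. It is safe, by $Q\in K_i$ if $i\ge1$ and by the displayed equation if $i=0$. The elements of $A_{i+1}(P)$ are stable by assumption. Suppose that $Q'\in K_i$ extends $Q$ and that $x(Q)\notin A_{i+1}(Q')$. By (K1) we have $x(Q)\in A_i(Q')$. Walk up through $A_i(Q')$ from $x(Q)$, and let $y$ be the time at which $x(Q)$ leaves the stack of level $i+1$. By (K2) we have $Q'\rst y\in K_i$. Since $x(P)$ is stable, the element replaced at time $y$ is $x(Q)$ itself. So $Q'\rst y$ is a candidate with a smaller budget, a contradiction. This proves the claim.

\medskip
Now start at the opening and iterate $P\mapsto N_n(P,\bar h(x(P)))$. By $n$-decidable induction, each station $P$ so obtained lies in $K_n$ and has $t_y=\bar h(y)$ for all earlier $y\in A_n(P)$. Hence $P$ is safe and $\bar h(x(P))$ is a good answer. The last times of these stations contain an $n$-ladder. As before, the strategy must eventually make an illegal move.
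\end{proof}

\subsection{A strategy for Player II yields an interpretation}

Here the presentation and the scale are arbitrary.

\begin{proposition}\label{playerII}
Suppose that $\sigma$ is true in some $(\N,z)$ and that II has a winning strategy. Then for every $U=(\pi,r)$ in a cone there is an elementary $e$ such that
\[
U\vdash\forall p\,\sigma^{e(p)}\qquad\text{and}\qquad U+\IS n+\forall p\,\psi^{e(p)}\vdash\rho_0^{\alpha_0}(\pi)\vee\dots\vee\rho_{n+1}^{\alpha_{n+1}}(\pi).
\]
\end{proposition}

\begin{proof}
We describe $g=e(p,\cdot)$ in $U$. The parameter $p$ should code a witness against $\rho_0^{\alpha_0}(\pi)$, legal pairs $(\beta_{i+1},k_{i+1})$ for $i\le n$, and a time $a$. If it does not, put $g=z$. Otherwise let $\xi$ be the first rank of the countdown started at the witness. Player I opens with these data, and II follows her strategy.

\emph{The moves of I.} Whenever $x\in A_i(x)$, Player I keeps a string $u_i(x)$, his guess at an initial segment of $f_i$. The strings $u_i(a)$ are empty. For $x>a$, the length of $u_i(x)$ is the predecessor of $x$ in $A_i(x)$, and $u_0(x)$ is an initial segment of $f$. For a string $u$ and $l\le|u|$, let $u^{[l]}$ list the first $l$ values of the jump as computed from $u$, with a negative answer wherever $u$ shows no witness.

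Suppose that $i<n$ and that $x$ has entered $A_i(x)$ with predecessor $y$. Call $v\in A_{i+1}(y)$ \emph{refuted} if $u_{i+1}(v)\ne u_i(x)^{[l]}$, where $l=|u_{i+1}(v)|$. If some element is refuted, I replaces the least one. Otherwise he pushes, unless $A_{i+1}(y)$ is $(i+1)$-full, in which case he passes. On pushing or replacing, he puts $u_{i+1}(x)=u_i(x)^{[l]}$, where $l$ is the predecessor of $x$ in $A_{i+1}(x)$. The budget of $x$ is the number of negative answers in $u_{i+1}(x)$.

These strings do not depend on the numerical value of $x$, and they are bounded by a fixed term in the previous time. Player I takes for $x$ the value of a fixed term at the current state of the process. The term is chosen so large that $x$ exceeds the state and $x\ge E(u_i(x))$ for all the strings just defined.

Elements that stay in a stack are unrefuted. So, by induction on $i$, the strings $u_i(v)$ for $v$ in a stack of level $i$ extend one another. If $x$ replaces $v$ at level $i+1$, then $u_{i+1}(x)$ and $u_{i+1}(v)$ have the same length. They differ only in that some negative answers have become positive, so the budget decreases. Hence the moves of I are legal as long as the set of earlier times is not $0$-full.

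If that set becomes $0$-full, we abandon the game and run the countdown. The last string played by II lies in $S^\xi$. At each new rank $\eta$ we extend the current string to a string in $S^\eta$ that is longer than the current state of the process. This is possible because $S$ is a scale and the ranks decrease.

In either case the process produces a chain of strings in $S_\sigma$, each longer than the preceding state. Let $g$ be their union. Then $e$ is elementary and $U\vdash\forall p\,\sigma^{e(p)}$.

\emph{Verification.} Reason in $U+\IS n$, and suppose that all the sentences $\rho_i^{\alpha_i}(\pi)$ fail. Choose a witness against $\rho_0^{\alpha_0}(\pi)$. By Proposition \ref{large}(3), choose the pairs and $a$ so that, for each $i\le n$, no $i$-sparse set with minimum at least $a$ is $i$-full. The times are $0$-sparse, so the game is never abandoned. Let $B_0$ be the set of all times, and put
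\[
B_{i+1}=\{v\in B_i\mid v\in A_{i+1}(x)\text{ for all }x\in B_i\text{ with }x\ge v\}.
\]
Then $B_i$ is $i$-decidable and contains $a$. We show by external induction on $i\le n$ that
\begin{itemize}
\item[(B1)] for $x\in B_i$ we have $A_i(x)=B_i\cap[0,x]$, and $u_i(x)$ is an initial segment of $f_i$;
\item[(B2)] $B_i$ is $i$-sparse and unbounded.
\end{itemize}
This is clear for $i=0$. Assume it for some $i<n$, and let $v\in B_{i+1}$.

Walking up through $B_i$, an element of $A_{i+1}(v)$ has stayed in the stack since it entered. By coherence it stays for as long as $v$ does. This gives $A_{i+1}(v)=B_{i+1}\cap[0,v]$. If $u_{i+1}(v)$ were not an initial segment of $f_{i+1}$, then a long enough initial segment of $f_i$ would refute $v$, and $v$ would leave. This proves (B1). If $y<v$ are consecutive in $B_{i+1}$, then
\[
v\ \ge\ E(u_{i+1}(v))\ =\ E(\bar f_{i+1}(y))\ =\ J_{i+1}(y).
\]
So $B_{i+1}$ is $(i+1)$-sparse.

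Suppose that $B_{i+1}$ is bounded. By $(i+1)$-decidable induction it has a largest element $v$. The stack $A_{i+1}(v)$ is not $(i+1)$-full, and none of its elements is ever refuted along $B_i$. So I pushes at the next time in $B_i$. From then on, $v$ has an immediate successor in the stack. This successor changes only by being replaced by one with a smaller budget. By the least number principle for formulas that are $\Sigma_1$ in $f_i$, some successor has the least budget that occurs. It stays forever, so it belongs to $B_{i+1}$. This contradiction proves (B2).

By (B1) and (B2), the strings $t_x$ for $x\in B_n$ form a chain with unbounded lengths. Their union is a function $h$, and $C(s_x,t_x)$ holds for all $x\in B_n$. By (C1), $\psi^{e(p)}$ is false.
\end{proof}

\subsection{The dichotomy}

Call a tuple $\vec\alpha\in(\Omega+1)^{n+2}$ \emph{admissible} if $\alpha_i\ge1$ for $2\le i\le n+1$.

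\begin{theorem}\label{dichotomy}
Let $F$ be a natural operator of order $n<\omega$ and let $\vec\alpha$ be admissible. Then either $U^{\vec\alpha}\vdash F(U)$ on a cone, or
\[
F(U)\vdash\bigvee\{\rho_i^{\alpha_i}\mid\alpha_i<\Omega\}\quad\text{on a cone.}
\]
\end{theorem}

\begin{proof}
Replacing $F$ by $F_n$, we may assume that each $F(\sigma)$ consists of $\Pi_{n+2}$ sentences. Fix a well-founded presentation $L_0$ that names all entries $\alpha_i<\Omega$. For a plain $\Delta_0$ linear order $L$ we consider the games over the presentation $L_0+L+1$, with each entry $\Omega$ replaced by the top element. There are countably many pairs $(\sigma,\psi)$ such that $\sigma$ is true in some $(\N,z)$ and $\psi\in F(\sigma)$.

Suppose that for each pair there is a well-order $L$ for which I wins with the canonical scale. By Proposition \ref{playerI}, on a cone, $\psi$ follows over $(\sigma,r)$ from sentences $\rho_i^{\beta_i}$ with $\beta_i<\alpha_i$. Intersecting these cones gives the first alternative.

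Otherwise, by determinacy, there is one pair for which II wins with the canonical scale for every well-order $L$. The statement ``there are a scale and a winning strategy for II'' is $\Sigma^1_1$ in an index for $L$. The set of indices of plain $\Delta_0$ well-orders is $\Pi^1_1$-complete, and hence not $\Sigma^1_1$ \cite{Sac}. So the statement also holds for some ill-founded $L$. Apply Proposition \ref{playerII} to that game. By naturalness, $F(U)\vdash\forall p\,\psi^{e(p)}$. Since $F(U)\vdash\IS n$, it follows that $F(U)$ proves the disjunction in that proposition. By Lemma \ref{basic}(3), the disjuncts at the top element are refutable.
\end{proof}

\begin{theorem}\label{existence}
If $F$ is natural of order $n<\omega$, then $F(U)\equiv U^Z$ on a cone, for some finite non-empty set $Z$ of admissible tuples.
\end{theorem}

\begin{proof}
Let $Y$ be the set of admissible $\vec\alpha$ such that $U^{\vec\alpha}\vdash F(U)$ on a cone. It is closed upwards in the pointwise order. It is non-empty, since for $\la\Omega,\dots,\Omega\ra$ the second alternative of Theorem \ref{dichotomy} would make the sound theory $F(U)$ inconsistent. A finite product of well-orders is a well-quasi-order. So the minimal elements of $Y$ form a finite set $Z=\{\vec\alpha^1,\dots,\vec\alpha^k\}$, and $U^Z\vdash F(U)$ on a cone.

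By distributivity, $U^Z$ is axiomatized over $U$ by the countably many sentences
\[
\rho_{i_1}^{\beta_1}\vee\dots\vee\rho_{i_k}^{\beta_k}\qquad\text{with }\beta_j<\alpha^j_{i_j}\text{ for all }j.
\]
Consider one of them. If some disjunct is $\rho_i^0$ with $i\ge2$, then it follows from $\IS n$ by Lemma \ref{leivant}. Otherwise let $\gamma_i$ be the least $\beta_j$ with $i_j=i$, or $\Omega$ if there is no such $j$. The tuple $\vec\gamma$ is admissible and lies above no $\vec\alpha^j$, so it is not in $Y$. By Theorem \ref{dichotomy}, $F(U)$ proves the sentence on a cone.
\end{proof}

\section{Ignatiev's model and natural operators}

Let $\ell(0)=0$ and $\ell(\beta+\omega^\gamma)=\gamma$, so that $\ell(\Omega)=\Omega$. \emph{Ignatiev's model} $\Ig$ of height $\Omega$ is the set of sequences $\vec\alpha$ of ordinals $\le\Omega$ with $\alpha_{i+1}\le\ell(\alpha_i)$ for all $i$. We order it pointwise. It is the disjoint union of the sets
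\[
\Ig_0=\{\vec\alpha\mid\alpha_2=0\},\qquad\Ig_n=\{\vec\alpha\mid\alpha_{n+1}>0=\alpha_{n+2}\}\quad(1\le n<\omega),
\]
and the set $\Ig_\omega$ of sequences without zeros. We write $\vec\alpha\rst i$ for $\la\alpha_0,\dots,\alpha_i,0,0,\dots\ra$.

Each point of $\Ig$ is non-increasing, so it consists of a finite word followed by a constant tail. In particular, $\Ig$ is countable. Suppose that the word of $\vec\alpha$ embeds into that of $\vec\beta$ in Higman's ordering, and that the tail of $\vec\alpha$ is at most that of $\vec\beta$. Then $\vec\alpha\le\vec\beta$, since $\vec\beta$ is non-increasing. So $\Ig$ is a well-quasi-order, by Higman's lemma \cite{Hig}.

\subsection{Schmerl's formula on a cone}\label{sec:schmerl}

We now use well-founded presentations of $\varepsilon$-numbers in which $\beta+\omega^\gamma\cdot k$ is a plain elementary operation. Cantor normal forms provide these for arbitrarily large recursive ordinals. Fix $i$, and for a sentence $\tau$ put
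\[
R_\gamma(\tau)\ :=\ \forall\delta\prec\gamma\ \la i\ra(\pi\wedge\rho_{i+1}^\delta\wedge\tau).
\]
The first lemma is a form of Beklemishev's reduction property \cite{Bek04}. We prove it with existentially closed models, in the manner of \cite{Avi}.

\begin{lemma}\label{reduction}
Let $\Gamma$ be a set of $\Pi_{i+1}$ sentences such that $T+\Gamma\vdash R_\gamma(\tau)$ for every finite conjunction $\tau$ of members of $\Gamma$. Then $T+\Gamma+\rho_{i+1}^\gamma$ is $\Pi_{i+1}$-conservative over $T+\Gamma$.
\end{lemma}

\begin{proof}
By a union of chains, any model of $T+\Gamma$ has a $\Sigma_i$-elementary extension $M\models T+\Gamma$ that is closed in the following sense. Every $\Pi_{i+1}$ formula true of parameters in $M$ follows from $T+\Gamma$ and the $\Pi_i$ diagram of $M$. As $\Sigma_{i+1}$ sentences persist to $M$, it suffices to show that $M\models\rho_{i+1}^\gamma$.

Suppose that, in $M$, we have $\delta\prec\gamma$ and $b$ witnesses $[i+1]\neg(\pi\wedge\rho_{i+1}^\delta)$. The true formula $\Tr_{i+1}(b)$ follows in $T$ from a finite conjunction $\tau$ of members of $\Gamma$ and a $\Pi_i$ formula true in $M$. So $M\models[i](\tau\to\Tr_{i+1}(\dot b))$. Therefore $M\models[i]\neg(\pi\wedge\rho_{i+1}^\delta\wedge\tau)$, which contradicts $R_\gamma(\tau)$.
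\end{proof}

\begin{lemma}\label{schmerl}
On a cone, $U$ proves for all $\beta,\gamma\succeq0$ that
\[
\text{\rm(1)}\quad\rho_i^\beta\wedge\rho_{i+1}^\gamma\to\rho_i^{\beta+\omega^\gamma},\qquad\qquad\text{\rm(2)}\quad\rho_i^{\beta+\omega^\gamma}\to R_\gamma(\rho_i^\beta).
\]
\end{lemma}

\begin{proof}
We use L\"ob's rule for both parts.

(1) Let $\zeta\prec\beta+\omega^\gamma$. If $\gamma=0$, put $\delta=-1$ and note that $\zeta\preceq\beta$. Otherwise choose $k$ and $0\preceq\delta\prec\gamma$ with $\zeta\preceq\beta+\omega^\delta k$. Since $\rho_i^\beta$ is a true $\Pi_{i+1}$ sentence, $\rho_{i+1}^\gamma$ gives $\la i+1\ra(\pi\wedge\rho_{i+1}^\delta\wedge\rho_i^\beta)$. If $\gamma\succ0$, we apply the hypothesis $k$ times inside the box. In both cases we obtain $\la i\ra(\pi\wedge\rho_i^\zeta)$.

(2) Let $\Phi$ be the conjunction of the universal closure of (2) and the monotonicity of $\rho_i^\alpha$ in $\alpha$. We first show, in the metatheory, the following statement for all $\pi$, $b$ and $\beta,\delta\succeq0$.
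\begin{quote}
$(*)$ If $T+\pi+\Tr_i(b)$ proves $\Phi$ and refutes $\rho_i^\beta\wedge\rho_{i+1}^\delta$, then it refutes $\rho_i^{\beta+\omega^\delta k}$ for some $k$.
\end{quote}
Let $\Gamma$ consist of $\pi$, $\Tr_i(b)$ and all the sentences $\rho_i^{\beta+\omega^\delta k}$. A finite conjunction $\tau$ from $\Gamma$ follows in $T$ from $\pi\wedge\Tr_i(b)\wedge\rho_i^{\beta+\omega^\delta k}$ for some $k$. By $\Phi$, the theory $T+\Gamma$ proves $R_\delta(\rho_i^{\beta+\omega^\delta k})$. Since it also proves $[i]\Tr_i(b)$, it proves $R_\delta(\tau)$. By Lemma \ref{reduction}, $T+\Gamma$ is inconsistent, and $(*)$ follows.

The universal closure of $(*)$ is a true plain sentence, so $U$ proves it on a cone. Now reason in $U$ with $\Phi$ inside the box. Assume $\rho_i^{\beta+\omega^\gamma}$ and let $\delta\prec\gamma$. If $\delta=-1$, we only need $\la i\ra(\pi\wedge\rho_i^\beta)$, which holds. Otherwise, a failure of $\la i\ra(\pi\wedge\rho_{i+1}^\delta\wedge\rho_i^\beta)$ gives the premises of $(*)$ for some $b$ with $\Tr_i(b)$. Then $\la i\ra(\pi\wedge\rho_i^{\beta+\omega^\delta k})$ fails for some $k$, although $\beta+\omega^\delta k\prec\beta+\omega^\gamma$.
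\end{proof}

The next proposition extends Joosten's correspondence \cite{Joo} to our setting.

\begin{proposition}\label{ignatiev}
The following hold for all $U$ in a cone.
\begin{enumerate}
\item For each $\vec\alpha\in(\Omega+1)^{n+2}$ there is $\vec\beta\in\Ig$ with $U^{\vec\alpha}\equiv U^{\vec\beta}$, $\beta_{n+1}=\alpha_{n+1}$ and $\beta_{n+2}=0$.
\item For $\vec\alpha\in\Ig$, the theory $U^{\vec\alpha}$ is $\Pi_{i+1}$-conservative over $U^{\vec\alpha\rst i}$.
\item For $\vec\alpha\in\Ig$, the theory $U^{\vec\alpha}$ proves no finite disjunction of sentences $\rho_i^{\alpha_i}$ with $\alpha_i<\Omega$.
\item For finite non-empty $Z,Z'\subseteq\Ig$, we have $U^Z\vdash U^{Z'}$ if and only if every point of $Z$ lies above a point of $Z'$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We work downwards from $i=n$. Suppose $\gamma:=\alpha_{i+1}>\ell(\alpha_i)$. Write $\alpha_i=\beta+\omega^{\ell(\alpha_i)}$, or put $\beta=0$ if $\alpha_i=0$. In both cases $U^{\vec\alpha}\vdash\rho_i^\beta$. By Lemma \ref{schmerl}(1), it proves $\rho_i^{\beta+\omega^\delta k}$ for all $\delta<\gamma$ and all $k$. So we may replace $\alpha_i$ by $\beta+\omega^\gamma=\alpha_i+\omega^\gamma$.

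(2) It suffices to show, for each $j$ and $\gamma<\alpha_{j+1}$, that $U_j^{\alpha_j}+\rho_{j+1}^\gamma$ is $\Pi_{j+1}$-conservative over $U_j^{\alpha_j}$. Indeed, the axioms of lower levels are $\Pi_j$ and can be moved into the antecedent. As proofs are finite, an entry $\alpha_j=\Omega$ may be replaced by a large recursive $\varepsilon$-number, so a single presentation suffices. Since $\gamma<\ell(\alpha_j)$, we have $\beta+\omega^\gamma<\alpha_j$ for all $\beta<\alpha_j$. By Lemma \ref{schmerl}(2), the axioms of $U_j^{\alpha_j}$ satisfy the hypothesis of Lemma \ref{reduction}.

(3) By (2), it suffices to show that
\[
V_i=U^{\vec\alpha\rst i}+\{\neg\rho_j^{\alpha_j}\mid j\le i,\ \alpha_j<\Omega\}
\]
is consistent for each $i$. Put $V_{-1}=U$ and use induction. The theory $V_{i-1}+U_i^{\alpha_i}$ is consistent, by soundness if $i=0$ and by (2) otherwise. Suppose that $\alpha_i<\Omega$ and that this theory proves $\rho_i^{\alpha_i}$. Then so does a consistent subtheory $U+\rho_i^\beta+\chi$ with $-1\le\beta<\alpha_i$ and $\chi\in\Sigma_{i+1}$. This subtheory proves $\la i\ra(\pi\wedge\rho_i^\beta)$, contrary to Lemma \ref{lob}(2).

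(4) The direction from right to left is clear. Suppose that $\vec\alpha\in Z$ lies above no point of $Z'$. Then each $U^{\vec\beta}$ with $\vec\beta\in Z'$ proves $\rho_i^{\alpha_i}$ for some $i$ with $\alpha_i<\beta_i$. So $U^{Z'}$ proves a finite disjunction of such sentences. By (3), $U^{\vec\alpha}$ does not prove it, and hence neither does $U^Z$.
\end{proof}

\subsection{Natural operators correspond to finite antichains}

We can now prove Theorem \ref{main} in a sharper form.

\begin{theorem}\label{classification}
Let $n\le\omega$. The map $Z\mapsto(U\mapsto U^Z)$ is a bijection from the finite non-empty antichains in $\Ig_n$ onto the natural operators of order $n$, taken modulo equivalence on a cone. Distinct finite non-empty antichains in $\Ig$ never give equivalent operators.
\end{theorem}

\begin{proof}
For $Z\subseteq\Ig_n$, the operator is natural of order $n$ by Lemmas \ref{basic} and \ref{leivant}. Uniqueness follows from Proposition \ref{ignatiev}(4). For finite $n$, surjectivity follows from Theorem \ref{existence} and Proposition \ref{ignatiev}(1), after discarding non-minimal points.

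Let $F$ have order $\omega$. Each $F_n$ has order $n$, so it is given by an antichain $Z_n\subseteq\Ig_n$. The theory $F_n(U)$ is axiomatized by the $\Pi_{n+2}$ theorems of $F_{n+1}(U)$. By Proposition \ref{ignatiev}(2), it is therefore the disjunction of the theories $U^{\vec\alpha\rst(n+1)}$ for $\vec\alpha\in Z_{n+1}$. By uniqueness, every point of $Z_n$ is the truncation of a point of $Z_{n+1}$.

Let $Y$ be the set of $\vec\alpha\in\Ig_\omega$ such that $U^{\vec\alpha}\vdash F(U)$ on a cone. Iterating the last observation, we extend any point of $Z_n$ to a sequence $\vec\alpha$ with $\vec\alpha\rst(m+1)\in Z_m$ for all $m\ge n$. This sequence belongs to $Y$. As $\Ig$ is a well-quasi-order, the set $Z$ of minimal points of $Y$ is finite. Clearly $U^Z\vdash F(U)$ on a cone.

Conversely, a $\Pi_{n+2}$ theorem of $U^Z$ is provable in $U^{\vec\alpha}$ for every $\vec\alpha\in Y$. By Proposition \ref{ignatiev}(2), it is provable in $U^{\vec\beta}$ for every $\vec\beta\in Z_n$. Hence it is provable in $F(U)$.
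\end{proof}

Call a natural operator of order $n$ \emph{irreducible} if it is not, on a cone, the disjunction of two strictly stronger natural operators of order $n$. As in \cite{Joo}, the $i$-th coefficient of a theory $V\supseteq U$ is the largest $\gamma\le\Omega$ with $V\vdash U_i^\gamma$.

\begin{corollary}\label{converge}
Let $F$ be natural of order $n\le\omega$, with antichain $Z$. On a cone, the sequence of coefficients of $F(U)$ is the pointwise minimum of $Z$, which is a point of $\Ig_n$. The following are equivalent.
\begin{enumerate}
\item On a cone, $F(U)$ has a convergent Turing-Taylor expansion.
\item The antichain $Z$ is a single point.
\item The operator $F$ is irreducible.
\end{enumerate}
Moreover, there is no infinite strictly descending sequence of natural operators of order $n$ under inclusion on a cone.
\end{corollary}

\begin{proof}
By Proposition \ref{ignatiev}(3), $U^Z\vdash U_i^\gamma$ holds exactly when $\gamma\le\alpha_i$ for all $\vec\alpha\in Z$. The definition of $\Ig_n$ shows that it is closed under pointwise minima of finite sets. By Theorem \ref{classification} and Proposition \ref{ignatiev}(4), the operators of order $n$ correspond to the non-empty upward closed subsets of $\Ig_n$. Under this correspondence, stronger operators give smaller sets and disjunction is union. The equivalences follow. The last claim holds because ascending chains of upward closed sets in a well-quasi-order stabilize.
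\end{proof}

\begin{corollary}\label{remainder}
Let $F$ be any natural operator. Let $d\le\omega$ be the supremum of the $n$ such that $F(U)\vdash\IS n$ on a cone. There is a unique finite non-empty antichain $Z\subseteq\Ig_d$ such that, on a cone, $F(U)$ is a $\Pi_{d+2}$-conservative extension of $U^Z$ if $d<\omega$, and is equivalent to $U^Z$ if $d=\omega$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{classification} to $F_d$ if $d<\omega$, and to $F$ otherwise.
\end{proof}

\subsection{The scope of the theorem}

A natural operator need not have a convergent expansion, as the following example shows.

\begin{example}
The operator $\pi\mapsto\{\la1\ra\pi\vee\rho_0^\omega(\pi)\}$ is natural of order $0$. Its antichain consists of $\la\omega,1,0,\dots\ra$ and $\la\omega+1,0,0,\dots\ra$. So its coefficients are $\la\omega,0,0,\dots\ra$, and its expansion does not converge.
\end{example}

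We do not classify the remainders in Corollary \ref{remainder}. They are the place for principles such as $\Sigma_{d+1}$ collection, which are conservative over the induction below them.

Finally, our results concern cones, whose bases are in general not computable. They do not determine the expansion of a given theory over $\ea^+$ itself, and they do not revive the unrelativized conjecture refuted in \cite{Wal23a}. They show that once theories are relativized and interpretations are respected, the operators of each order are exactly the finite disjunctions of sums of Turing progressions indexed by the corresponding part of Ignatiev's model.

\end{document}
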